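\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pf}{\noindent{\sl Proof.\/} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\mk}{\mathsf{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Recursion and Iteration on Scattered Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recursion scheme determines a countable word, the labeled frontier of its
tree. We give an operational characterization of the scattered and of the
well-ordered words on every level of the hierarchy of schemes, safe or not.
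The scattered words of level $n$ are exactly those that can be written in the
simply typed $\lambda$-calculus using concatenation and the $\omega$- and
$\omega^*$-sums of sequences $f(x),f(s(x)),f(s^2(x)),\ldots$, where $x$ has
order less than $n$. The well-ordered ones need only $\omega$-sums. Level $0$
is a theorem of Heilbrunner, and level $1$ answers a question of Bloom and
\'Esik. We also refute their conjectured description of the scattered
algebraic linear orders, and show that no finite set of additional algebraic
operations repairs it.
\end{abstract}

\section{Introduction}

A fixed point equation describes an infinite word implicitly, and one would
like to have its solution in closed form. Write $+$ for concatenation. The
initial solution of $X=a+X+b$ is
\[
(a+a+\cdots)+(\cdots+b+b).
\]
Heilbrunner \cite{Heilbrunner}, continuing work of Courcelle \cite{Courcelle},
found such closed forms for all finite systems without parameters. When the
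solution is scattered, it is built from letters by concatenation and by
repeating a word $\omega$ or $\omega^*$ times.

With parameters, the repeated word may change from one round to the next. The
system
\begin{eqnarray*}
S&=&F(a,a)\\
F(x,y)&=&b+x+F(y,x+y)
\end{eqnarray*}
defines $ba\,ba\,ba^2\,ba^3\,ba^5\cdots$. It is a loop, which prints a word
depending on the current state $(x,y)$ and then updates the state. A general
system looks quite different. Recursive calls may be nested, and when the
parameters are functions, a recursive call may be handed to a parameter, as in
\begin{eqnarray*}
S&=&F(\lambda x.\,a+x+c)\\
F(f)&=&f(F(\lambda x.\,f(x)+b)).
\end{eqnarray*}
The fate of the call now depends on $f$. The word defined here is scattered,
but with $\lambda x.\,x+a+x$ as the initial argument it would not be.

These three systems are on levels $0$, $1$ and $2$ of the hierarchy of
recursion schemes \cite{Damm,Ong}. Words of level $0$ are called regular, and
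words of level $1$ algebraic. We show that, on every level, loops are all that
is needed for scattered words. For a type $\tau$, a state $x:\tau$, an update
$s:\tau\to\tau$ and a word-valued function $f$ on $\tau$, put
\begin{eqnarray}
\It_\tau(s,f,x)&=&f(x)+f(s(x))+f(s^2(x))+\cdots,\label{eq-it}\\
\It^*_\tau(s,f,x)&=&\cdots+f(s^2(x))+f(s(x))+f(x).\label{eq-itstar}
\end{eqnarray}
An \emph{expression of level $n$} is a simply typed $\lambda$-term, with no
fixed point operator, built from letters, the empty word, $+$, and these two
operations at types of order less than $n$.

\begin{theorem}\label{thm-main}
Let $n\geq0$. The scattered words defined by recursion schemes of level $n$
are exactly the values of the expressions of level $n$. The well-ordered ones
are exactly the values of the expressions of level $n$ without $\It^*$. The
translations in both directions are effective.
\end{theorem}

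Earlier results above level $0$ mostly concern the size of the orders. Bloom
and \'Esik \cite{BEord,BElin} proved that the algebraic ordinals are those
below $\omega^{\omega^\omega}$, and that scattered algebraic orders have
Hausdorff rank below $\omega^\omega$. These bounds were extended to all
context-free languages by \'Esik and Iv\'an \cite{EI}, and their analogues for
safe schemes of every level were proved by Braud and Carayol \cite{BC}.
Explicit descriptions were known for words of length $\omega$. On level $1$
these are the morphic words \cite{Caucal,BC}, and Braud \cite{Braud} treats
the next safe level.

At the end of \cite{BEord}, Bloom and \'Esik ask for operational
characterizations of the well-ordered, the scattered, and all algebraic words.
Theorem~\ref{thm-main} supplies the first two, for the whole hierarchy. They
also propose that the scattered algebraic linear orders are generated from $0$
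and $1$ by sum, product, reversal and the geometric sum $P\mapsto\sum_jP^j$.
We show that this fails for $\sum_j(\Z+m_j)$, where $m_j$ is the $j$th
Fibonacci number. More generally, the number of variables in a loop cannot be
bounded, so that no finite list of such operations is enough.

The proof of Theorem~\ref{thm-main} has two parts. We first bring a scheme
with a scattered word into a form in which each recursive call is reached
exactly once, and two recursions are never interleaved. We then attach to each
function, for each of its arguments, three pieces of information: what it
prints to the left of that argument, what it passes to it, and what it prints
to the right. This moves every recursive call to the outside without raising
the level. The specialization of a scheme by a finite model, used in the first
part, is adapted from Haddad \cite{Haddad} and Salvati and Walukiewicz
\cite{SW}. The second part is related to the direct-style reading of linearly
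used continuations \cite{BORT}, and to the treatment of linear arguments by
Asada and Kobayashi \cite{AK}.

Section~\ref{sec-basics} defines schemes and expressions.
Section~\ref{sec-closure} proves the easy half of the theorem. The normal form
is obtained in Section~\ref{sec-normal} and translated into an expression in
Section~\ref{sec-translation}. Section~\ref{sec-algebraic} deals with level
$1$ and the counterexamples, and Section~\ref{sec-conclusion} lists what
remains open. The specialization lemma is proved in an appendix.

\section{Words, schemes, and expressions}\label{sec-basics}

\subsection{Words}

A \textbf{word} is a countable linear order labeled in a finite alphabet,
taken up to isomorphism. Linear orders are the words on one letter. A word is
\textbf{scattered} if the rationals do not embed in its order. We write $0$
for the empty word, $u+v$ for concatenation, $\sum_ju_j$ for $u_0+u_1+\cdots$,
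and $\sum_j^*u_j$ for $\cdots+u_1+u_0$. All three operations preserve
scattered words, and the first two preserve well-ordered words
\cite{Rosenstein}.

\subsection{Schemes and their runs}

A \textbf{simple type} has the form $\sigma=(\sigma_1,\ldots,\sigma_k)\to o$.
For $k=0$ this is the type $o$ of words, of order $0$. Otherwise
$\ord(\sigma)=1+\max_i\ord(\sigma_i)$. The constants are the letters and $0$,
of type $o$, and $+$, of type $(o,o)\to o$. There are also typed variables and
typed \textbf{nonterminals}.

We keep terms fully $\eta$-expanded. A \textbf{ground term} is
$h(s_1,\ldots,s_k)$, where the \textbf{head} $h$ is a constant, variable,
nonterminal or abstraction of type $(\sigma_1,\ldots,\sigma_k)\to o$, and each
$s_i$ is an abstraction of type $\sigma_i$. An \textbf{abstraction} is
$\lambda\vec y.t$ with $t$ ground. The list $\vec y$ may be empty, and empty
lists are usually not displayed. ``Subterm'' always means an occurrence.

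A \textbf{scheme} consists of finitely many nonterminals, a principal one
$S:o$, and an equation $F=\lambda\vec x.t_F$ for each nonterminal $F$. The
right sides are closed and have no abstraction as a head. Their bound
variables are taken to be distinct. The scheme has \textbf{level $n$} if all
nonterminals have order at most $n$; all variables then have order less than
$n$. Up to $\eta$-expansion and $\lambda$-lifting, these are the usual
recursion schemes of order $n$. No safety condition is imposed.

The \textbf{run} of a closed ground term is the tree, labeled by closed ground
terms, that grows from it by the following rules.
\begin{itemize}
\item A node $F(\vec s)$, named a \textbf{call} of $F$, has the one child
$(\lambda\vec x.t_F)(\vec s)$.
\item A node $(\lambda\vec y.t)(\vec s)$ has the one child
$t[\vec s/\vec y]$.
\item A node $+(s_1,s_2)$ has the left child $s_1()$ and the right child
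$s_2()$.
\item A letter or $0$ is a leaf.
\end{itemize}
The run of the scheme is the run of $S$. For a node $v$, let $w(v)$ be the
word formed by the letters at the leaves below $v$, from left to right. The
\textbf{word of the scheme} is $w(\mbox{root})$. Contracting the unary steps
of the run gives the usual tree of the scheme, so this word is the labeled
frontier of that tree.

Subterms are traced along the run in the usual way. The arguments $s_i$ and
their subterms have zero or more \textbf{copies} in a child. In the second
rule, a subterm $p$ of $t$ has the copy $p[\vec s/\vec y]$. A label as a whole
has no copy in a child. We close the relation ``is a copy of'' under
reflexivity and transitivity. A \textbf{visit} of a ground subterm $p$ of a
label is a node whose whole label is a copy of $p$. Distinct subterms of one
label have no visit in common.

A call $v'$ is a \textbf{successor} of a call $v$ if it is a visit of a
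subterm of the right side introduced at $v$. Each call except the root is a
successor of exactly one call, and lies strictly below it. Iterating this
relation gives the $j$th successors of $v$.

\subsection{Expressions}

For expressions we use the simply typed $\lambda$-calculus over $o$ with
finite products. The order of a product is the largest order of a factor, the
empty product has order $-1$, and
$\ord(\tau\to\tau')=\max(\ord(\tau)+1,\ord(\tau'))$. The constants are the
letters, $0$, $+$, and
\[
\It_\tau,\ \It^*_\tau\ :\ (\tau\to\tau)\times(\tau\to o)\times\tau\to o.
\]

\begin{definition}
An \textbf{expression of level $n$} is a closed term of type $o$ in which
$\It_\tau$ and $\It^*_\tau$ occur only with $\ord(\tau)<n$. Its \textbf{value}
is computed in the full set-theoretic type hierarchy over the set of words,
using {\rm(\ref{eq-it})} and {\rm(\ref{eq-itstar})}.
\end{definition}

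On level $0$ the state is trivial, and $\It$ and $\It^*$ are Heilbrunner's two
repetitions.

\section{Closure properties}\label{sec-closure}

\begin{proposition}\label{prop-easy}
The value of an expression of level $n$ is scattered, and is the word of a
scheme of level $n$. If $\It^*$ does not occur, the value is well-ordered.
\end{proposition}

\pf Interpret the expression a second time, in the hierarchy of continuous
functions over the domain of finite and infinite partial trees. Let
$\It(s,f,x)$ be $I(x)$, where $I$ is the least solution of
$I(x)=f(x)+I(s(x))$, and use $I(x)=I(s(x))+f(x)$ for $\It^*$. Relate a tree to
a word if the word is its frontier and is scattered, and extend this to a
logical relation. The tree $\It(s,f,x)$ is a comb whose teeth are the trees
$f(s^j(x))$, and similarly for $\It^*$. So the two meanings of each constant
are related, and hence so are the two meanings of the expression. Without
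$\It^*$ we may replace ``scattered'' by ``well-ordered''.

It remains to generate the tree by a scheme. By currying we may remove
products, each state type becoming a list of simple types of order less than
$n$. Pass to the $\eta$-long $\beta$-normal form. Every variable is now bound
in an argument of an iteration constant or of another variable, so it has
order less than $n$. Each iteration has the form
\begin{equation}\label{eq-loop}
\It(\lambda\vec x.s_1,\ldots,\lambda\vec x.s_k;\ \lambda\vec x.t;\
r_1,\ldots,r_k),
\end{equation}
or the same with $\It^*$. Let $\vec z$ list its free variables. Replace it by
$F(\vec z,\vec r)$, where $F$ is a new nonterminal with the equation
$F(\vec z,\vec x)=t+F(\vec z,\vec s)$, or with the summands exchanged for
$\It^*$. Each such $F$ has order at most $n$. \eop

\section{Schemes with scattered words}\label{sec-normal}

The \textbf{call graph} of a scheme has an edge $F\to G$ for each occurrence
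of $G$ in $t_F$. A \textbf{component} is a strongly connected component of
this graph. An edge, the corresponding occurrence, and a successor along it
are \textbf{internal} if $F$ and $G$ are in the same component.

\begin{definition}\label{def-normal}
A nonterminal on a cycle of the call graph is a \textbf{loop nonterminal}, and
its calls are \textbf{loop calls}. A scheme is \textbf{normal} if the
following hold.
\begin{itemize}
\item[\rm(N1)] There is a letter below every call.
\item[\rm(N2)] In every label of the run, every ground subterm other than $0$
has a visit.
\item[\rm(N3)] Each loop nonterminal has exactly one internal outgoing edge,
and each loop call $v$ has exactly one internal successor, denoted $v^+$.
\item[\rm(N4)] No loop call lies strictly between a loop call $v$ and $v^+$.
\item[\rm(N5)] If the word of the scheme is well-ordered, no letter below a
loop call $v$ lies to the right of $v^+$.
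\end{itemize}
\end{definition}

The aim of this section is the following result.

\begin{theorem}\label{thm-normal}
From a scheme of level $n$ whose word is nonempty and scattered, one can
construct a normal scheme of level $n$ with the same word.
\end{theorem}

\subsection{A finite model}

We add an auxiliary constant $\mk:(o)\to o$, the \textbf{mark}. A node
$\mk(s)$ has the one child $s()$. The \textbf{profile} of a run is the triple
$(c,e,b)$ defined as follows. The number $c$ counts the nodes with head $\mk$,
up to the threshold $2$. The bit $e$ tells whether there is a letter, and the
bit $b$ whether some letter is to the right of a node with head $\mk$.

Let $D_o=\{0,1,2\}\times\{0,1\}\times\{0,1\}$, ordered componentwise. For
$\sigma=(\sigma_1,\ldots,\sigma_k)\to o$, let $D_\sigma$ be the finite set of
monotone maps $\prod_iD_{\sigma_i}\to D_o$. Interpret $0$ as $(0,0,0)$ and
each letter as $(0,1,0)$, and put
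\begin{eqnarray*}
\mk(c,e,b)&=&(\min(2,c+1),\,e,\,b),\\
(c,e,b)+(c',e',b')&=&(\min(2,c+c'),\,\max(e,e'),\,\max(b,b',\min(c,e'))).
\end{eqnarray*}
The nonterminals denote the least solution of the scheme. We write $\sem{t}$
for the value of $t$.

We use the standard higher-type form of the Mezei--Wright theorem: in a
continuous model with least fixed points, the value of a closed ground term is
the supremum of the values of the finite approximations of its tree
\cite{Damm,SW}. In our model it says that \emph{$\sem t$ is the profile of the
run of $t$.}

A scheme is \textbf{uniform} if each bound variable $y$ of its right sides has
a value $d(y)$ such that $\sem s=d(y)$ whenever the run substitutes $s$ for a
copy of $y$.

\begin{lemma}\label{lem-uniform}
From any scheme one can construct a uniform scheme of the same level whose run
has the same shape, with calls and constants at the same nodes.
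\end{lemma}

The proof is in the Appendix. An \textbf{activation} of an abstraction
occurring in a right side is a node whose head is a copy of it.

\begin{lemma}\label{lem-count}
Let $s=\lambda\vec y.t$ occur in a right side of a uniform scheme, possibly as
the whole right side, and let $p$ be a ground subterm of $t$. For an
activation $v$ of $s$, consider the visits of the copy of $p$ in the head of
$v$. Their number, up to the threshold $2$, does not depend on $v$. Nor does
the existence of a letter below $v$ to the right of one of them. Both are
computable.
\end{lemma}

\pf Replace this copy of $p$ by $\mk(p)$. The effect on the run of $v$ is to
insert a mark just above each visit. The profile of the new run is the value
of $t$, with $p$ marked, under the assignment $d$. \eop

\begin{lemma}\label{lem-trim}
From a scheme with a nonempty word one can construct a scheme with the same
level and word that satisfies {\rm(N1)}, {\rm(N2)} and the conclusion of
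Lemma~\ref{lem-count}, and in which every nonterminal is called.
\end{lemma}

\pf Make the scheme uniform. All visits of copies of a ground subterm $p$ of a
right side have the same profile, the value of $p$ under $d$. Replace $p$ by
$0$ whenever this profile has $e=0$. This only cuts letterless subtrees off
the run, and it yields (N1).

Make the scheme uniform again. Call a ground subterm of a right side
\emph{dead} if no copy of it is ever visited. Lemma~\ref{lem-count} lets us
compute the nonterminals that are called and the subterms that are dead.
Replace the maximal dead subterms by $0$, and delete the nonterminals that are
not called. This changes neither the shape of the run nor the visits of the
remaining subterms. So (N1) and the conclusion of Lemma~\ref{lem-count}
persist.

A subterm of an abstraction can only be visited by way of an activation of
that abstraction. By Lemma~\ref{lem-count}, a remaining subterm other than $0$
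is therefore visited in \emph{every} activation of every abstraction that
contains it.

We claim that if the head of a node is an abstraction $s$, then all ground
subterms of $s$ other than $0$ are visited. We use induction on the size of
$s$. The term $s$ arises from an abstraction $s_0$ of a right side by
substituting closed abstractions for its free variables. The subterms coming
from $s_0$ are visited, as we just saw. Any other subterm lies in an
abstraction $s'$ substituted for the head of a subterm $y(\ldots)$ of $s_0$. A
visit of that subterm has head $s'$, and the induction hypothesis applies.

Now (N2) follows by induction along the run. In a child of a call or of a
$+$-node, the claim covers the head, and the arguments inherit their visits
from the parent. In a child $t[\vec s/\vec y]$, the claim covers the subterms
coming from $t$. Any other subterm lies in a copy of some $s_i$ at the head of
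one of these, and we apply the claim at a visit of the latter. \eop

\subsection{A bound on the interleaving of recursions}

\emph{In this subsection the scheme is as in Lemma~\ref{lem-trim}, and its
word is scattered.} Fix $K\geq1$ such that $K$ steps of the iteration from the
bottom element reach the least solution of the scheme in the finite model.

The next lemma says that whatever a call can reach through its arguments, it
can reach within recursion depth $K$.

\begin{lemma}\label{lem-shield}
Let $v$ be a call strictly below a call $u$, and suppose that $v$ is not an
iterated internal successor of $u$. Let $j\geq1$, and let $M$ be the set of
$j$th internal successors of $u$ with a given head $G$. If $M$ has a node
below $v$, then it has a node below $v$ that is not strictly below any $K$th
successor of $v$.
\end{lemma}

\pf Let $C$ be the component of the head of $u$. Add nonterminals $H^{(i)}$
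for $H\in C$ and $0\leq i\leq j$. For $i>0$, the right side of $H^{(i)}$ is
that of $H$ with the superscript $(i-1)$ on all nonterminals of $C$. The right
side of $H^{(0)}$ is that of $H$, except that
$G^{(0)}=\lambda\vec x.\mk(t_G)$. Give the head of $u$ the superscript $(j)$.
Apart from the labels, the only change in the run of $u$ is that a mark is
inserted after each node of $M$, before any further call.

By the hypothesis on $v$, its new label is $F(\vec s)$, where $F$ has no
superscript. The run of this term contains a mark, so $\sem{F(\vec s)}$ has
$c>0$.

For each old nonterminal $H$, let $H^{[0]}=\lambda\vec x.0$, and let
$H^{[i+1]}$ have the right side of $H$ with the superscript $[i]$ on all
nonterminals. The choice of $K$ gives $\sem{F^{[K]}}=\sem F$. Hence the run of
$F^{[K]}(\vec s)$ also contains a mark. But this is the run of $F(\vec s)$ cut
off at the $K$th successors of $v$. \eop

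\begin{proposition}\label{prop-cycle}
Condition {\rm(N3)} holds.
\end{proposition}

\pf Each call has a successor along every edge leaving its head. If (N3)
fails, some call of some $F$ has two internal successors. By
Lemma~\ref{lem-count}, so does every call of $F$. Continuing from these two
along paths back to $F$, we see that each call $u$ of $F$ has two iterated
internal successors $u_0,u_1$ with head $F$, which are distinct and neither of
which is an iterated successor of the other.

We claim that there are two incomparable calls of $F$ below $u$. Otherwise all
calls of $F$ below $u$ lie on one branch, say with $u_0$ above $u_1$. For
infinitely many $j$, the call $u_1$ has a $j$th successor with head $F$. So
some $K$th successor $z$ of $u_1$ is on the branch. Choose $j$, greater than
the distance from $u_0$ to $z$, such that $u_0$ has a $j$th internal successor
with head $F$. All such successors are on the branch, and so they are strictly
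below $z$. This contradicts Lemma~\ref{lem-shield} for $u_0$ and $u_1$.

Applying the claim twice, we find three pairwise incomparable calls of $F$
below each call of $F$. Using (N1), select a letter below the middle one, and
repeat the construction below the left and right ones. The selected letters
have the order type of the rationals, a contradiction. \eop

Write $v^{+j}$ for the $j$th internal successor of a loop call $v$. A call is
\textbf{mature} if it has the form $v^{+K}$.

\begin{proposition}\label{prop-mature}
No mature call lies strictly between a mature call $u$ and $u^+$.
\end{proposition}

\pf Suppose that $v$ does, and write $u=u_0^{+K}$ and $v=v_0^{+K}$. The nodes
$u_0$ and $v_0$ are distinct, and both are above $v$.

Suppose that $u_0$ is above $v_0$. If $v_0=u_0^{+i}$ with $i\geq1$, then
$v=u^{+i}$, which is not strictly above $u^+$. So Lemma~\ref{lem-shield}
applies to $u_0$, $v_0$ and $M=\{u^+\}$. But $u^+$ is strictly below $v$, a
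$K$th successor of $v_0$.

Suppose that $v_0$ is above $u_0$. If $u_0=v_0^{+i}$ with $i\geq1$, then
$u=v^{+i}$ is below $v$. So Lemma~\ref{lem-shield} applies to $v_0$, $u_0$ and
$M=\{v\}$. But $v$ is strictly below $u$, a $K$th successor of $u_0$. \eop

\noindent{\sl Proof of Theorem~\ref{thm-normal}.\/} We have (N1), (N2) and
(N3). If some call $v$ of $F$ has a letter below it to the right of $v^+$,
then by Lemma~\ref{lem-count} every call of $F$ does. Infinitely many of the
calls $v^{+j}$ have head $F$, and they give a descending sequence of letters.
This proves (N5).

Finally, replace each loop nonterminal $F$ by copies $F_0,\ldots,F_K$. In the
right side of $F_i$, give the internal occurrence the index $\min(i+1,K)$.
Give the index $0$ to all other occurrences of loop nonterminals, and to the
principal nonterminal if it is one of them. Only the labels of the run change.
The new loop calls are exactly the mature calls of the old scheme. So (N4)
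holds by Proposition~\ref{prop-mature}, and the other conditions are
preserved. \eop

\section{From normal schemes to expressions}\label{sec-translation}

Fix a normal scheme of level $n$. Its recursive calls may still be buried in
the arguments of unknown functions. We now extract them.

\subsection{The translation}

For $\sigma=(\sigma_1,\ldots,\sigma_k)\to o$, define by induction
\begin{eqnarray*}
\Arg(\sigma)&=&\sigma_1^\dagger\times\cdots\times\sigma_k^\dagger,\\
\sigma^\dagger&=&(\Arg(\sigma)\to o)\times
\prod_{i=1}^k\Bigl(\prod_{j\neq i}\sigma_j^\dagger\ \to\
o\times\Arg(\sigma_i)\times o\Bigr).
\end{eqnarray*}
An immediate induction gives
\begin{equation}\label{eq-order}
\ord(\sigma^\dagger)\leq\ord(\sigma),\qquad
\ord(\Arg(\sigma))<\ord(\sigma).
\end{equation}

Each head $h$ of type $\sigma$ will be translated into a term
$h^\dagger=(h^0,h^1,\ldots,h^k)$ of type $\sigma^\dagger$. The component $h^0$
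computes the word of $h(\vec s)$. The component $h^i$ is meaningful when $h$
uses $s_i$ exactly once. It returns the word to the left of this use, the
arguments passed to $s_i$, and the word to the right. The point is that $h^i$
does not take $s_i$ as an input.

We abbreviate $(l+l',z,r'+r)$ by $l\oplus(l',z,r')\oplus r$. A \emph{dummy} is
any fixed closed term of the required type built from $0$.

\medskip\noindent\textbf{Ground terms.} For $t=h(s_1,\ldots,s_k)$, put
\[
V(t)=h^0(\vec s^{\,\dagger}).
\]
For a ground subterm $p$ of $t$ whose head has type $\rho$, define
$\Delta_p(t)$, of type $o\times\Arg(\rho)\times o$, by three cases.
\begin{itemize}
\item[(a)] If $p$ is $t$, then $\Delta_p(t)=(0,\vec s^{\,\dagger},0)$.
\item[(b)] If $p$ lies in $s_i=\lambda\vec y.t'$, then
\[
\Delta_p(t)=\ \mathbf{let}\ (l,\vec y,r)=h^i((s_j^\dagger)_{j\neq i})\
\mathbf{in}\ l\oplus\Delta_p(t')\oplus r.
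\]
\item[(c)] If $p$ lies in $h=\lambda\vec y.t'$, then
$\Delta_p(t)=\Delta_p(t')[\vec s^{\,\dagger}/\vec y]$.
\end{itemize}
The occurrence of the head of $p$ is never translated in forming
$\Delta_p(t)$.

\medskip\noindent\textbf{Variables, abstractions, and constants.} A variable
of type $\sigma$ becomes a variable of type $\sigma^\dagger$ with the same
name. For $s=\lambda\vec y.t$, put $s^0=\lambda\vec y.V(t)$. If $y_i$ occurs
exactly once in $t$, as the head of $q$, put
\[
s^i=\lambda(y_j)_{j\neq i}.\,\Delta_q(t).
\]
By the last remark, $y_i$ is not free here. Otherwise $s^i$ is a dummy. If $a$
is a letter or $0$, put $a^0()=a$. For the sum, put
\[
{+}^0(x,y)=x^0()+y^0(),\qquad {+}^1(y)=(0,(),y^0()),\qquad
{+}^2(x)=(x^0(),(),0).
\]

\medskip\noindent\textbf{Nonterminals.} We treat each component after those
that it calls. If $F$ is not a loop nonterminal, then
$F^\dagger=(\lambda\vec x.t_F)^\dagger$.

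By (N3), any other component is a simple cycle, of length $c$ say. For $F$ on
the cycle, let $p$ be the subterm of $t_F$ headed by the internal occurrence,
and put
\[
\mathrm{step}_F=\lambda\vec x.\,\Delta_p(t_F).
\]
This term involves only nonterminals of components already treated. It sends
the arguments of $F$ to a left word, the arguments of the next nonterminal on
the cycle, and a right word. Compose the $c$ steps around the cycle, starting
at $F$ and collecting the left and right words with $\oplus$. The result has
the form $x\mapsto(l_F(x),s_F(x),r_F(x))$, where $x$ and $s_F(x)$ have type
$\tau=\Arg(\sigma)$ and $\sigma$ is the type of $F$. Define
\[
F^0=\lambda x.\ \It_\tau(s_F,l_F,x)+\It^*_\tau(s_F,r_F,x),
\]
and let the other components of $F^\dagger$ be dummies.

By (\ref{eq-order}), $V(S)$ is an expression of level $n$.

\subsection{Correctness}

It is useful to allow other meanings for the constants. An
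\textbf{interpretation} is a monoid $(M,+,0)$, together with values for the
letters and two arbitrary maps $\sum,\sum^*:M^\omega\to M$. Terms are
evaluated in the full type hierarchy over $M$, with
$\It(s,f,x)=\sum_jf(s^j(x))$ and $\It^*(s,f,x)=\sum^*_jf(s^j(x))$. The
equalities in the next three lemmas hold in every interpretation. For a node
$v$ with label $t$, we write $V(v)$ for $V(t)$.

\begin{lemma}\label{lem-subst}
\begin{enumerate}
\item If $s$ is a closed abstraction, then $V(t[s/y])=V(t)[s^\dagger/y]$ and
$\Delta_p(t[s/y])=\Delta_p(t)[s^\dagger/y]$.
\item Let $q$ be a ground subterm of $t$ whose head is a closed abstraction
$\lambda\vec z.t'$, and let $p$ be a ground subterm of $t'$. Then
\[
\Delta_p(t)=\ \mathbf{let}\ (l,\vec z,r)=\Delta_q(t)\ \mathbf{in}\
l\oplus\Delta_p(t')\oplus r.
\]
\item If an inner node $v$ of the run is not a loop call, then $V(v)$ is the
sum, from left to right, of the values of $V$ at its children.
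\end{enumerate}
\end{lemma}

\pf The first statement is proved by induction on terms, together with its
analogue for abstractions. Since $s$ is closed, the substitution does not
change the number of occurrences of any other variable. The second is proved
by induction on the depth of $q$ in $t$. For $q=t$ it follows from (a), (c)
and the unit laws. The induction step uses associativity in case (b), and is
immediate in case (c). The third follows from the definitions and the first.
\eop

A node \textbf{hangs} from a path if it is not on the path and its sibling is
a node of the path other than the first. It hangs on the left or on the right.

\begin{lemma}\label{lem-path}
Let $v$ have label $t$, and let $p$ be a ground subterm of $t$ other than $0$.
Suppose that $p$ has exactly one visit $v'$, with label $h'(\vec r)$, and that
the path from $v$ to $v'$ contains no loop call, except perhaps $v'$. Then
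\[
\Delta_p(t)=(L,\vec r^{\,\dagger},R),
\]
where $L$ and $R$ are the left-to-right sums of the values of $V$ at the nodes
hanging from this path on the left and on the right, respectively.
\end{lemma}

\pf We use induction on the length of the path. If $v=v'$, this is case (a).
Otherwise we show that $p$ has a single copy in the label $t_1$ of the next
node, and compare $\Delta_p(t)$ with $\Delta_p(t_1)$.

Suppose that $t={+}(s_1,s_2)$ and $p$ lies in $s_1$. By (b) and (c),
$\Delta_p(t)=0\oplus\Delta_p(t_1)\oplus V(s_2())$, as required. The case of
$s_2$ is symmetric.

In the remaining cases $v$ has one child, and we need
$\Delta_p(t)=\Delta_p(t_1)$. If $v$ is a call, this holds because its head is
not a loop nonterminal. So let $t=h(\vec s)$ with $h=\lambda\vec y.t'$. If $p$
lies in $h$, use (c) and Lemma~\ref{lem-subst}(1).

Suppose finally that $p$ lies in $s_i$. It has at least one copy in $t_1$, and
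by (N2) each copy is visited. Since $p$ has only one visit, it has exactly one
copy. Thus $y_i$ occurs exactly once in $t'$, as the head of some $q$. By the
definition of $h^i$ and Lemma~\ref{lem-subst}(1),
\[
h^i((s_j^\dagger)_{j\neq i})=\Delta_q(t')[\vec s^{\,\dagger}/\vec y]
=\Delta_q(t_1).
\]
In $t_1$ the head of $q$ is $s_i$. So (b) and Lemma~\ref{lem-subst}(2) give
$\Delta_p(t)=\Delta_p(t_1)$. \eop

The \textbf{spine} of a loop call $v$ is the infinite path through
$v,v^+,v^{+2},\ldots$.

\begin{lemma}\label{lem-spine}
Let $v$ be a loop call with label $F(\vec s)$, on a cycle of length $c$. Let
$L_j$ and $R_j$ be the left-to-right sums of the values of $V$ at the nodes
hanging on the left and on the right from the path between $v^{+cj}$ and
$v^{+c(j+1)}$. Then
\[
L_j=l_F(s_F^j(\vec s^{\,\dagger})),\qquad
R_j=r_F(s_F^j(\vec s^{\,\dagger})),\qquad
V(v)=\sum\nolimits_jL_j+\sum\nolimits^*_jR_j.
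\]
\end{lemma}

\pf By (c), $\mathrm{step}_F(\vec s^{\,\dagger})=\Delta_p(t)$, where $t$ is
the label of the child of $v$ and $p$ is headed by the internal occurrence. By
(N3) and (N4), Lemma~\ref{lem-path} applies. So this step returns the
translated arguments of $v^+$, together with the two sums for the path from
$v$ to $v^+$. Repeat this along the spine. \eop

\noindent{\sl Proof of Theorem~\ref{thm-main}.\/} One direction is
Proposition~\ref{prop-easy}. For the other, the empty word is recognized by
its profile and has the expression $0$. For a nonempty word we may assume, by
Theorem~\ref{thm-normal}, that the scheme is normal. We show that $V(v)=w(v)$
for every node $v$, in the interpretation by words.

For the induction we use a second interpretation. Let $M$ be the set of
countable ordinals, let $+$ be the maximum, let the letters be $0$, and let
both infinitary maps send $(\alpha_j)$ to $(\sup_j\alpha_j)+1$. Write
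$\alpha(v)$ for the value of $V(v)$ there. By Lemma~\ref{lem-subst}(3),
$\alpha$ does not increase from a node that is not a loop call to its
children. By Lemma~\ref{lem-spine}, it strictly decreases from a loop call to
any node hanging from its spine.

We argue by induction on $\alpha(v)$. Cut the run of $v$ at the first loop
call on each branch. The remaining tree is finite. Indeed, if the loop
nonterminals are regarded as constants, the other nonterminals are
abbreviations, and the simply typed $\lambda$-calculus is strongly
normalizing. By Lemma~\ref{lem-subst}(3), it is therefore enough to prove
$V(u)=w(u)$ for each loop call $u$ at which we cut.

We have $\alpha(u)\leq\alpha(v)$, so the induction hypothesis applies to the
nodes hanging from the spine of $u$. Every letter below $u$ lies below exactly
one of them. Hence, in the notation of Lemma~\ref{lem-spine},
\[
w(u)=\sum\nolimits_jL_j+\sum\nolimits^*_jR_j=V(u).
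\]

If the word is well-ordered, then by (N5) all nodes hanging on the right of a
spine have the empty word. The same induction then works when $\sum^*$ is
interpreted as the constant map $0$. So $\It^*$ can be replaced by a dummy
throughout $V(S)$. All the constructions used are effective. \eop

For words of length $\omega$ a single loop is enough. This extends to all
levels the description of the algebraic $\omega$-words as morphic words.

\begin{corollary}\label{cor-omega}
A word of order type $\omega$ is the word of a scheme of level $n$ if and only
if it equals $u+\It_\tau(s,f,x)$, where $u$ is a finite word, $\ord(\tau)<n$,
and $s,f,x$ are closed terms containing no iteration constant.
\end{corollary}

\pf Sufficiency follows from Proposition~\ref{prop-easy}. Conversely, take a
normal scheme for the word. Its run is infinite, so it has a loop call. By
(N1), each loop call has infinitely many letters below it. As $\omega$ has no
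two disjoint infinite intervals, all loop calls lie on one branch. Let $v$ be
the first. The word is a finite word followed by $w(v)$, and there is no loop
call at or below a node hanging from the spine of $v$. Thus $V=w$ at these
nodes even if both infinitary maps are interpreted as the constant map $0$.
Apply Lemma~\ref{lem-spine} in this interpretation, and use (N5). \eop

\section{Algebraic words and linear orders}\label{sec-algebraic}

\subsection{Iterated substitutions}

On level $1$ the $\lambda$-calculus disappears. In the normal form used in
Proposition~\ref{prop-easy}, all variables have type $o$. So an expression is
built from letters, variables, $0$, $+$ and loops (\ref{eq-loop}). A
subexpression denotes a word in which its free variables are additional
letters, and its value under an assignment is obtained by substitution into
that word.

\begin{corollary}\label{cor-kleene}
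The scattered algebraic words form the least class of words on finite
alphabets that contains the finite words, is closed under substitution, and
contains
\[
u+\sigma(u)+\sigma^2(u)+\cdots\qquad\mbox{and}\qquad
\cdots+\sigma^2(u)+\sigma(u)+u
\]
whenever it contains $u$ and the images of all letters under the substitution
$\sigma$. Omitting the second sum gives the well-ordered algebraic words.
\end{corollary}

\pf The loop (\ref{eq-loop}) denotes $\sum_j\sigma^j(t)$ with $\vec r$
substituted for $\vec x$, where $\sigma$ sends $x_i$ to $s_i$ and fixes the
other letters. Conversely, expressions can be substituted for letters, and
each displayed sum is a loop with one variable for each letter. \eop

\subsection{The number of variables cannot be bounded}

An expression of level $1$ in normal form has \textbf{width $k$} if each of
its loops has at most $k$ variables. There is no restriction on the nesting of
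loops. Fix $k\geq1$.

The \textbf{blocks} of a linear order $P$ are the classes of the relation
``only finitely many points lie between''. A block is \textbf{inner} if it is
neither the first nor the last. Let $B(P)$ be the set of sizes of the finite
inner blocks. If $Q$ is an interval of $P$, then $B(Q)\subseteq B(P)$.

A \textbf{$k$-sequence} is a sequence $(b_t)$ of positive integers that tends
to infinity and for which $b_{t+1}/b_t$ converges to an algebraic number of
degree at most $k$. Call $P$ \textbf{tame} if $B(P)$ is finite or contains all
terms of a $k$-sequence.

We recall a standard consequence of Perron--Frobenius theory, see
\cite{SS}. Suppose that the square matrix $A$, the vector $z$ and the linear
form $\varphi$ have nonnegative integer entries. Then, on each residue class
of $t$ for a suitable modulus, $\varphi(A^tz)$ is either eventually zero or
asymptotic to $\gamma t^e\theta^t$. Here $\gamma>0$, $e$ is a nonnegative
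integer, and $\theta\geq1$ is an eigenvalue of $A$.

\begin{lemma}\label{lem-tame}
A linear order denoted by an expression of width $k$ is tame.
\end{lemma}

\pf We show by induction that a subexpression has a tame value whenever tame
orders are assigned to its free variables. For sums, note that $B(P+Q)$
consists of $B(P)\cup B(Q)$ and at most two more numbers. By symmetry, it
remains to consider a loop with value
\[
R=\sum\nolimits_jR_j,\qquad R_j=u(\vec P_j),\qquad
P_{j+1,i}=\sigma(x_i)(\vec P_j).
\]
Here $u$ and the $\sigma(x_i)$ are the words denoted by subexpressions, and
$v(\vec P)$ is the result of substituting the orders $\vec P$ into the word
$v$. We treat the letter and the free variables of the loop as further
coordinates, fixed by $\sigma$. We discard the coordinates that occur in no
$\sigma^t(u)$. All $R_j$ and $P_{j,i}$ are tame by the induction hypothesis,
and they occur as intervals of $R$. So we may assume that all the sets
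$B(R_j)$ and $B(P_{j,i})$ are finite.

For finite $P$, let $n(P)$ be its size. For infinite $P$, let $p(P)$ and
$q(P)$ be the sizes of the blocks of its least and greatest elements, with the
value $0$ when the element does not exist. The \emph{shape} of $P$ records
whether $P$ is finite, and which of its numbers are zero, positive and finite,
or infinite. The shape of $v(\vec P)$ depends only on $v$ and the shapes of
the $P_i$. Once these shapes are fixed, the following hold, all linear forms
having nonnegative integer coefficients.
\begin{itemize}
\item[(i)] If $v(\vec P)$ is finite, its size is a linear form in the
$n(P_i)$. If it is infinite and $p(v(\vec P))$ is finite, that number is such
a form plus at most one $p(P_i)$. The same holds for $q$.
\item[(ii)] Consider a finite inner block of $v(\vec P)$ that is not an inner
block of a copy of some $P_i$. It consists of finitely many copies of nonempty
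finite orders $P_i$, possibly preceded by the last block of an infinite copy
and followed by the first block of another. So its size is a linear form in
the positive finite numbers $n(P_i),p(P_i),q(P_i)$. The set of forms that
arise depends only on $v$ and the shapes. It is finite if $B(v(\vec P))$ is
finite.
\end{itemize}

The shapes of the $P_{j,i}$ are eventually periodic in $j$, with a period $T$.
Let $z_j$ list the finite numbers $n,p,q$ of these orders. Apply (i) to the
words $\sigma^T(x_i)$. For large $j$ in a fixed residue class modulo $T$ we
get $z_{j+T}=Az_j$, where $A$ is block triangular. Its diagonal blocks are the
identity on the sizes of the further coordinates, an integer matrix of
dimension at most $k$ on the sizes of the loop variables, and a $0$--$1$
matrix with at most one $1$ in each row on the numbers $p$ and $q$. Hence
every positive real eigenvalue of $A$ has degree at most $k$.

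If almost all $R_j$ are finite, then $B(R)$ is finite. Otherwise the infinite
$R_j$ occur with bounded gaps. There is then an $N$ such that each finite
inner block of $R$ is an inner block of some $R_j+\cdots+R_{j+N}$. With
$u'=u+\sigma(u)+\cdots+\sigma^N(u)$, this gives
$B(R)=\bigcup_jB(u'(\vec P_j))$, a union of finite sets.

Now apply (ii) to $u'$ and to the words $\sigma(x_i)$. Tracing each block back
to the step at which it became inner, we find that $B(R)$ is the union of a
finite set and the ranges of finitely many sequences $\varphi(A^tz)$. If
$B(R)$ is infinite, one of these sequences is unbounded. On a suitable residue
class it is a $k$-sequence. \eop

For $d\geq2$, let $m_0=\cdots=m_{d-1}=1$ and
$m_{j+d}=m_j+\cdots+m_{j+d-1}$. Define
\[
Q_d=\Z+m_0+\Z+m_1+\Z+m_2+\cdots.
\]

\begin{theorem}\label{thm-width}
The scattered algebraic linear order $Q_d$ has an expression of width $d$ and
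none of width $d-1$. The same holds for the $\omega$-word
$ba^{m_0}ba^{m_1}\cdots$.
\end{theorem}

\pf A loop with $d$ variables can maintain $m_j,\ldots,m_{j+d-1}$, and $\Z$
needs no variables. This gives the expressions.

The polynomial $X^d-X^{d-1}-\cdots-1$ is irreducible, has one root $\beta>1$,
and has all its other roots inside the unit circle \cite{Brauer}. Thus
$m_j\sim\gamma\beta^j$ for some $\gamma>0$. Moreover, $\beta^i$ has degree $d$
for every $i\geq1$, since only one embedding of $\mathbb{Q}(\beta)$ into the
complex numbers fixes it.

The set $B(Q_d)$ consists of the numbers $m_j$. Suppose that $m_{j_t}$ tends
to infinity and that the ratios of consecutive terms converge. Then
$j_{t+1}-j_t$ is eventually a constant $i\geq1$, and the limit is $\beta^i$.
So $Q_d$ is not tame for $k=d-1$, and Lemma~\ref{lem-tame} applies. An
expression for the $\omega$-word gives one of the same width for $Q_d$, on
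substituting $\Z$ for $b$. \eop

By a \textbf{scattered algebraic operation} we mean a map
$\vec P\mapsto v(\vec P)$, where $v$ is a fixed scattered algebraic word.

\begin{corollary}\label{cor-nobasis}
The order $Q_2$ cannot be obtained from $0$ and $1$ by sum, product, reversal
and geometric sum. If any finite set of scattered algebraic operations is
added to this list, $Q_d$ still cannot be obtained for large $d$.
\end{corollary}

\pf For $k\geq1$, the orders having an expression of width $k$ are closed
under the four operations. A product is obtained by substituting one
expression for the letter of another. Reversal exchanges the summands of each
sum, and exchanges $\It$ with $\It^*$. The geometric sum $\sum_jP^j$ is a loop
with one variable $x$, which starts at $1$, is printed in each round, and is
updated to the expression for $P$ with $x$ in place of the letter. By
Theorem~\ref{thm-main}, the finitely many additional words $v$ have
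expressions of some common width $k$, so their operations also preserve width
$k$. Now apply Theorem~\ref{thm-width}. \eop

\section{Conclusion}\label{sec-conclusion}

For scattered words, recursion of order $n$ has exactly the strength of
iteration on states of order less than $n$. On level $1$ the closed forms are
iterated substitutions. By \cite{BEord}, sum, product and $\omega$-power
generate all algebraic ordinals, so loops with one variable suffice for them.
Theorem~\ref{thm-width} shows that this is special to ordinals: it fails as
soon as a second letter, or the order $\Z$, is available.

We have not characterized the words that are not scattered, which is the third
part of the question in \cite{BEord}. Proposition~\ref{prop-cycle} fails for
them, and we do not know what should replace Heilbrunner's shuffle operations
above level $0$.

Two further questions arise. Is there an analogue of
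Theorem~\ref{thm-width} on every level, so that no finite set of state types
suffices? And can one decide whether two expressions of level $1$ without
$\It^*$ have the same value? By Theorem~\ref{thm-main}, the latter is the
isomorphism problem for well-ordered algebraic words.

\begin{thebibliography}{99}

\bibitem{AK} K. Asada and N. Kobayashi. On word and frontier languages of
unsafe higher-order grammars. In \emph{ICALP 2016}. arXiv:1604.01595.

\bibitem{BORT} J. Berdine, P. O'Hearn, U. Reddy and H. Thielecke. Linear
continuation-passing. \emph{Higher-Order and Symbolic Computation} 15 (2002).

\bibitem{BEord} S. L. Bloom and Z. \'Esik. Algebraic ordinals.
\emph{Fundamenta Informaticae} 99 (2010), 383--407. arXiv:0907.0877.

\bibitem{BElin} S. L. Bloom and Z. \'Esik. Algebraic linear orderings.
\emph{Int. J. Found. Comput. Sci.} 22 (2011). arXiv:1002.1624.

\bibitem{Braud} L. Braud. \emph{The structure of orders in the pushdown
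hierarchy}. PhD thesis, Universit\'e Paris-Est, 2010.

\bibitem{BC} L. Braud and A. Carayol. Linear orders in the pushdown hierarchy.
In \emph{ICALP 2010}.

\bibitem{Brauer} A. Brauer. On algebraic equations with all but one root in
the interior of the unit circle. \emph{Math. Nachr.} 4 (1951).

\bibitem{Caucal} D. Caucal. On infinite terms having a decidable monadic
theory. In \emph{MFCS 2002}.

\bibitem{Courcelle} B. Courcelle. Frontiers of infinite trees. \emph{RAIRO
Informatique Th\'eorique} 12 (1978).

\bibitem{Damm} W. Damm. The IO- and OI-hierarchies. \emph{Theoret. Comput.
Sci.} 20 (1982).

\bibitem{EI} Z. \'Esik and S. Iv\'an. Hausdorff rank of scattered context-free
linear orders. In \emph{LATIN 2012}, 291--302. See also arXiv:1103.5421.

\bibitem{Haddad} A. Haddad. Model checking and functional program
transformations. In \emph{FSTTCS 2013}.

\bibitem{Heilbrunner} S. Heilbrunner. An algorithm for the solution of
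fixed-point equations for infinite words. \emph{RAIRO Informatique
Th\'eorique} 14 (1980).

\bibitem{Ong} C.-H. L. Ong. On model-checking trees generated by higher-order
recursion schemes. In \emph{LICS 2006}.

\bibitem{Rosenstein} J. G. Rosenstein. \emph{Linear Orderings}. Academic
Press, 1982.

\bibitem{SS} A. Salomaa and M. Soittola. \emph{Automata-Theoretic Aspects of
Formal Power Series}. Springer, 1978.

\bibitem{SW} S. Salvati and I. Walukiewicz. Using models to model-check
recursive schemes. \emph{Logical Methods in Computer Science} 11(2) (2015).

\end{thebibliography}

\section*{Appendix}

Here we prove Lemma~\ref{lem-uniform}. The constructions of \cite{Haddad,SW}
split each function into copies indexed by the values of its arguments. One
such splitting does not give uniformity, since it changes the types and with
them the values. We therefore work upward, one order at a time.

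Suppose that values $d(y)$ as in the definition of uniformity are known for
all variables of order less than $k$. We construct a scheme of the same level,
with a run of the same shape, in which such values are known for all variables
of order at most $k$. Doing this for $k=0,\ldots,n-1$ proves the lemma.

\medskip\noindent\textbf{Types.} For
$\sigma=(\sigma_1,\ldots,\sigma_r)\to o$, let
\[
I(\sigma)=\prod_{\ord(\sigma_i)\geq k}D_{\sigma_i}.
\]
Let $\sigma'$ be the simple type that has one argument of type $\sigma_i'$ for
each $i$ and each element of $I(\sigma_i)$. Then
$\ord(\sigma')=\ord(\sigma)$. If $\ord(\sigma)\leq k$, then $I(\sigma)$ is a
singleton and $\sigma'=\sigma$. Each variable or nonterminal $h:\sigma$ is
replaced by a family $h_e:\sigma'$, $e\in I(\sigma)$. For a constant $h$, put
$h_e=h$.

\medskip\noindent\textbf{Terms.} Let $\rho$ assign values in the finite model
to the free variables of the term being translated. For an abstraction
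$s=\lambda\vec y.t$ of type $\sigma$ and for $e\in I(\sigma)$, put
\[
s^{\rho,e}=\lambda\vec y\,'.\,t^{\rho'}.
\]
Here $\vec y\,'$ lists the families that replace the $y_i$. The assignment
$\rho'$ extends $\rho$ by $y_i\mapsto e_i$ when $y_i$ has order at least $k$,
and by $y_i\mapsto d(y_i)$ otherwise. For a ground term, put
\[
h(s_1,\ldots,s_r)^\rho=
h_e\bigl((s_1^{\rho,f})_{f\in I(\sigma_1)},\ldots,
(s_r^{\rho,f})_{f\in I(\sigma_r)}\bigr),
\]
where $e$ lists the values under $\rho$, in the old scheme, of the arguments
of order at least $k$. If $h$ is an abstraction, $h_e$ means $h^{\rho,e}$. The
new scheme has the equations $F_e=(\lambda\vec x.t_F)^{\emptyset,e}$.

\medskip\noindent\textbf{The run.} If $s$ is closed and $\sem s=\rho(y)$, an
induction on $t$ shows that substituting $s^{\emptyset,f}$ for each $y_f$ in
$t^\rho$ gives $(t[s/y])^\rho$. Consider a node $(\lambda\vec y.t)(\vec s)$ of
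the old run. The assignment $\rho'$ used to translate its head satisfies
$\rho'(y_i)=\sem{s_i}$ for all $i$. For orders at least $k$ this is the choice
of $e$, and for smaller orders it is our assumption. So translation commutes
with this step of the run. It clearly commutes with the other steps. Thus the
new run is the old run with each label translated.

\medskip\noindent\textbf{The values.} A bound variable of order at most $k$ in
the new scheme comes from some $y_i$ and a definite assignment $\rho'$. We
have just seen that the run replaces it only by translations of closed
abstractions $s$ with $\sem s=\rho'(y_i)$. It remains to check that a closed
abstraction of order at most $k$ has the same value as its translation.

Define relations $\sim$ between $D_\sigma$ and $D_{\sigma'}$ by induction on
$\sigma$. At type $o$ take equality. In general, let $g\sim g'$ if
$g(\vec a)=g'((a'_{i,f})_{i,f})$ whenever $a_i\sim a'_{i,f}$ for all $i$ and
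$f$. For $\ord(\sigma)\leq k$ this relation is equality. The bottom elements
are related, and each constant is related to itself.

Suppose that the value of each free variable and each nonterminal is related
to the values of all members of its family. By induction on terms, the value
of any term is then related to the value of each of its translations, whatever
indices are used. Applying this at each step of the least fixed point
iteration gives $\sem F\sim\sem{F_e}$ for all $F$ and $e$. Hence
$\sem s\sim\sem{s^{\emptyset,e}}$ for every closed abstraction $s$, and for
order at most $k$ this is the required equality. \eop

\end{document}
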